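\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Positive Definite Link Invariants on $V$]{Thompson's Group $V$ and the Classification of Positive Definite Link Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jones used link invariants to construct unitary representations of Thompson's groups $F$ and $T$. Chrisman, Liles and Molander extended his construction to $V$ and virtual links, and obtained representations from quandle colorings. We determine all invariants that give unitary representations of $V$ in this way. They are exactly the mixtures of unitary spin models on finite dimensional $C^*$-algebras, and the mixing measure is unique. For the oriented subgroup $\vec V$, they are the reversible mixtures of unitary $R$-matrix invariants. It follows that the Kauffman bracket with loop value $2\cos(\pi/r)$, which is positive definite on $F$ for all $r\ge3$, has a positive definite extension to the shaded links of $V$ only for $r=3,4,6$. We also prove that $\vec V\cong V\rtimes\mathbb Z/2$ and that $\vec V$ is its own commensurator.
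\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

Jones \cite{Jon17} associated a link to each element of Thompson's group $F$ in such a way that link invariants become matrix coefficients of unitary representations. The Kauffman bracket, the Jones and HOMFLYPT polynomials at suitable roots of unity, and Fox coloring numbers all arise like this, on $F$ or on its oriented subgroup \cite{Jon17,AC19a,AC19b,ACJ18}. Jones noted that the construction does not apply to the larger group $V$ \cite{Jon19}. Chrisman, Liles and Molander \cite{CLM26} removed this obstacle by passing to virtual links. They defined a surjection $\mathscr L_V$ from $V$ to checkerboard colorable virtual links and proved that kei colorings give positive definite functions on $V$.

These results treat one family of invariants at a time, and they do not say whether the Jones polynomial survives the passage from $F$ to $V$. Here we find all invariants that do. Let $f$ be an invariant with \emph{loop value} $d>0$, meaning that $f(\varnothing)=1$ and that adding a split unknot multiplies $f$ by $d$. For $v\in V$ given by trees $T_\pm$ with $n$ leaves and a permutation $\sigma$, set
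\[
\varphi_f(v)=d^{-n}f\big(\mathscr L_V(T_+,T_-,\sigma)\big).
\]
The links $\mathscr L_V(v)$ come with a checkerboard surface. We allow $f$ to depend on this surface, and to change by a phase under the first Reidemeister move. Such an $f$ is called a \emph{shaded invariant} (Definition \ref{def:shaded}). Examples are given by the partition functions of \emph{unitary spin models} on a finite dimensional $C^*$-algebra $A$ (Definition \ref{def:spin}). For $A=\C^N$ these are spin models in the sense of \cite{Jon89}. For $A=M_d(\C)$ the states are placed on the arcs of the diagram, and we speak of \emph{vertex models}. Our main result is that there are no other examples.

\begin{thm}\label{thm:main}
Let $f$ be a shaded invariant with loop value $d$. Then $\varphi_f$ is positive definite on $V$ if and only if $d^2$ is an integer and
\[
f=\int Z\,d\nu(Z)
\]
for a probability measure $\nu$ on the partition functions of unitary spin models of dimension $d^2$. The measure $\nu$ is unique. If $f$ is an invariant of virtual links, then $d$ is an integer and $\nu$ is supported on vertex models.
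\end{thm}

No skein relation, multiplicativity or finiteness condition is assumed. Every positive integer $d$ occurs, by the kei colorings of \cite{CLM26}. On $F$, by contrast, every value $d=2\cos(\pi/r)$ occurs. Almost all of these are lost on $V$.

\begin{thm}\label{thm:jones}
Let $r\ge 3$, and evaluate the Kauffman bracket of classical diagrams at $a=ie^{\pi i/2r}$. It extends to a shaded invariant that is positive definite on $V$ if and only if $r\in\{3,4,6\}$. For $r\ge4$, no positive definite extension is independent of the checkerboard surface.
\end{thm}

The oriented subgroup $\vec V\subset V$ of \cite{CLM26} produces the oriented almost classical (AC) links. Each of its elements either preserves or reverses the signs of all the leaves. Let $\vec V_0$ be the subgroup of index two that preserves them.

\begin{thm}\label{thm:oriented}
Let $f$ be an invariant of oriented AC links with loop value $d$.
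\begin{enumerate}
\item $\varphi_f$ is positive definite on $\vec V_0$ if and only if $d$ is an integer and $f$ is a mixture of the invariants $Z_R$ of unitary $R$-matrices on $\C^d\otimes\C^d$. The mixing measure on these invariants is unique.
\item $\varphi_f$ is positive definite on $\vec V$ if and only if, in addition, $f$ is unchanged by reversing the orientation of a link.
\end{enumerate}
\end{thm}

In particular, the HOMFLYPT evaluations of \cite{ACJ18} have no positive definite extension of this kind when their loop value is not an integer. We also identify $\vec V$, and compare $V$ with the virtual Thompson group $\mathit{VF}$ of Kodama and Takano \cite{KT22}. This answers \cite[Question 6.3]{CLM26} and the part of \cite[Question 6.2]{CLM26} about $V$, and it addresses \cite[Question 6.1]{CLM26}.

\begin{thm}\label{thm:groups}
We have $\vec V_0\cong V$ and $\vec V\cong V\rtimes \mathbb Z/2$. The group $\vec V$ is its own commensurator in $V$, and it is not abstractly commensurable with $V_3$. Neither of $V$ and $\mathit{VF}$ embeds in the other.
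\end{thm}

The proof of Theorem \ref{thm:main} has two parts. Positive definiteness on $V$ is a condition only on the trivial tangles built from trees. We first show that it implies reflection positivity for all tangles. This combines a variant of Jones' realization algorithm with an average over many disjoint copies, as in proofs of de Finetti's theorem. We then reconstruct a model from reflection positivity. This second part follows a known pattern. It goes back to Freedman, Lov\'asz and Schrijver \cite{FLS07} and Szegedy \cite{Sze07} for graph parameters, and was carried out for real $R$-matrices and virtual links by Schrijver \cite{Sch12} and by Regts, Schrijver and Sevenster \cite{RSS15}. We use the Doplicher--Roberts theorem \cite{DR89}, as McNamara and Wang \cite{MW26} do for field theories. The values $r=3,4,6$ also appear in the localization theorem of Rowell and Wang for Jones' braid representations \cite{RW12}.

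Section \ref{sec:background} fixes notation and defines the models. Reflection positivity is proved in Section \ref{sec:rp}, and Theorems \ref{thm:main} and \ref{thm:jones} in Section \ref{sec:class}. Section \ref{sec:oriented} treats the oriented subgroup and proves Theorems \ref{thm:oriented} and \ref{thm:groups}. Section \ref{sec:questions} lists some problems that remain open.

\section{Background}\label{sec:background}

Section \ref{sec:tait} describes virtual Tait graphs with boundary. In Section \ref{sec:V} we restate $\mathscr L_V$ in these terms. Spin models are defined in Section \ref{sec:models}, and Section \ref{sec:cited} quotes two theorems that we will need.

\subsection{Tait tangles and shaded invariants}\label{sec:tait}
A \emph{Tait tangle} with leg set $B$ is a finite graph whose edges are labeled $+$, $-$ or $0$, together with free half-edges, called \emph{legs}, indexed by $B$. The half-edges at each vertex are cyclically ordered. A \emph{Tait graph} is a Tait tangle without legs. Replace vertices by discs, $\pm$ edges by half-twisted bands and $0$-edges by untwisted bands, and let the bands cross virtually. The boundary $\partial\Gamma$ of a Tait graph $\Gamma$ is then a checkerboard colorable virtual link diagram, well defined up to detour moves. We use the following local moves and their inverses.
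\begin{itemize}
\item[R0.] Contract a $0$-edge with distinct endpoints.
\item[RI.] Delete a vertex of valence one together with its $\pm$ edge.
\item[RIIa.] Replace a vertex of valence two and its two edges, one $+$ and one $-$, by a $0$-edge.
\item[RIIb.] Delete a $+$ edge and a $-$ edge that bound a bigon, that is, which are consecutive at both ends, in opposite orders.
\item[RIII.] Replace a vertex of valence three with edge signs $(\pm,\pm,\mp)$ by a triangle. Each side gets the sign opposite to that of the old edge it does not meet.
\end{itemize}
The move R0 does not change $\partial\Gamma$, and the others are Reidemeister moves.

\begin{definition}\label{def:shaded}
A \emph{shaded invariant} with loop value $d>0$ and twist $\theta$, where $|\theta|=1$, is a complex function $f$ on Tait graphs with the following properties. First, $f(\varnothing)=1$, and adding an isolated vertex multiplies $f$ by $d$. Second, $f$ is invariant under R0, RIIa, RIIb and RIII. Third, adding a $\pm$ edge by RI multiplies $f$ by $\theta^{\pm1}$.

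We call $f$ \emph{unshaded} if $f(\Gamma)$ depends only on $\partial\Gamma$ up to detour moves, and \emph{multiplicative} if $f(\Gamma\sqcup\Gamma')=f(\Gamma)f(\Gamma')$.
\end{definition}

A virtual link invariant with loop value $d$ is an unshaded invariant with $\theta=1$.

The \emph{reflection} $\bar x$ of a Tait tangle $x$ is obtained by reversing all cyclic orders and all edge signs. If $x$ and $y$ have the same leg set, let $[x,y]$ be the Tait graph obtained by joining each leg of $x$ to the corresponding leg of $\bar y$ with a $0$-edge. Put $\langle x,y\rangle=f([x,y])$, and extend this sesquilinearly. We say that $f$ is \emph{reflection positive} if $\langle\xi,\xi\rangle\ge0$ for every linear combination $\xi$ of Tait tangles with a common leg set.

\subsection{Virtual links from $V$}\label{sec:V}
Let $p$ be a vertex carrying one leg. To \emph{graft} a new vertex $c$ onto $p$, give $c$ a leg and join it to $p$ by a $+$ edge, placed immediately before the leg in the cyclic order at $p$.

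\begin{definition}
A \emph{forest tangle} on a finite set $S$, with root set $R\subset S$, is a tangle with vertex set $S$ obtained by a sequence of graftings from the edgeless tangle on $R$ with one leg at each vertex. Its legs are indexed by $S$. It is a \emph{tree tangle} if $|R|=1$.
\end{definition}

A binary tree $T$ with $n$ leaves gives a tree tangle $x_T$ on $\{1,\dots,n\}$. Adding a caret to the leaf $p$ corresponds to grafting onto $p$; the left leaf of the caret is $p$ and the right leaf is the new vertex. Thus the tree tangles on $\{1,\dots,n\}$ are exactly the tangles $\sigma x_T$, where $\sigma\in S_n$ relabels the legs.

Let $(T_+,T_-,\sigma)$ denote the element of $V$ that maps the $i$-th interval of $T_+$ to the $\sigma(i)$-th interval of $T_-$. The checkerboard surface assigned to this triple in \cite[Section 3]{CLM26} has Tait graph $[\sigma x_{T_+},x_{T_-}]$, up to R0. Hence
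\begin{equation}\label{eq:phi}
\varphi_f(T_+,T_-,\sigma)=d^{-n}\langle\sigma x_{T_+},x_{T_-}\rangle .
\end{equation}
Grafting onto the same vertex on both sides of a pairing creates a bigon, and deleting the bigon leaves an isolated vertex. So $\varphi_f$ is well defined on $V$. For the same reason, every forest tangle $P$ on $S$ satisfies
\begin{equation}\label{eq:norm}
\langle P,P\rangle=d^{|S|}.
\end{equation}

\subsection{Unitary spin models}\label{sec:models}
Let $A$ be a $C^*$-algebra of finite dimension $d^2$. Put $\varepsilon(a)=d^{-1}\Tr(L_a)$, where $L_a$ is left multiplication by $a$. This is a faithful positive trace with $\varepsilon(1)=d$. Let $(e_i)$ be an orthonormal basis for the inner product $\varepsilon(b^*a)$, and put $e=\sum_i e_i\otimes e_i^*$.

Let $W\in A\otimes A$ be invariant under the flip. A Tait tangle $x$ defines a multilinear form $Z(x)$ with one argument in $A$ for each leg. To compute it, place $W$, $W^*$ and $e$ on the edges labeled $+$, $-$ and $0$, and apply $\varepsilon(a_1\cdots a_k)$ at each vertex, following the cyclic order. This is invariant under R0.

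\begin{definition}\label{def:spin}
The pair $(A,W)$ is a \emph{unitary spin model} of dimension $d^2$ if the two sides of each of RIIa, RIIb and RIII give the same form, and $(\mathrm{id}\otimes\varepsilon)(W)=\theta1$ with $|\theta|=1$. The restriction of $Z$ to Tait graphs is its \emph{partition function}. It is a \emph{vertex model} if $A\cong M_d(\C)$.
\end{definition}

For $A=\C^N$, the conditions RIIa and RIIb say that $W$ is a complex Hadamard matrix, and RIII is the star-triangle relation of \cite{Jon89}. Hadamard matrices over noncommutative $A$ have been studied by Gromada \cite{Gro24}. Sets of partition functions are given the topology of pointwise convergence.

\begin{lemma}\label{lem:easy}
The partition function of a unitary spin model is a multiplicative, reflection positive shaded invariant with loop value $d$.
\end{lemma}

\begin{proof}
Only positivity needs proof. Taking adjoints reverses products and exchanges $W$ with $W^*$, so $Z(\bar y)(a_1^*,\dots,a_k^*)=\overline{Z(y)(a_1,\dots,a_k)}$. Hence
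\[
Z([x,y])=\sum_{i_1,\dots,i_k}Z(x)(e_{i_1},\dots,e_{i_k})\,\overline{Z(y)(e_{i_1},\dots,e_{i_k})}.\qedhere
\]
\end{proof}

\subsection{Two representation theorems}\label{sec:cited}
A \emph{character} of a commutative monoid with involution is a unital homomorphism $\chi$ to $(\C,\cdot)$ with $\chi(s^*)=\overline{\chi(s)}$.

\begin{theorem}[Berg--Maserick \cite{BM84}]\label{thm:BM}
Let $\mathcal S$ be a commutative monoid with involution. Let $\alpha\colon\mathcal S\to[0,\infty)$ satisfy $\alpha(1)=1$, $\alpha(s^*)=\alpha(s)$ and $\alpha(st)\le\alpha(s)\alpha(t)$. If $f$ is positive definite on $\mathcal S$ and $|f|\le\alpha$, then $f=\int\chi\,d\nu(\chi)$ for a unique positive Radon measure $\nu$ on the compact set of characters with $|\chi|\le\alpha$.
\end{theorem}

\begin{theorem}[Doplicher--Roberts \cite{DR89}; see \cite{Mug07}]\label{thm:DR}
Let $\mathcal C$ be a symmetric tensor $C^*$-category with finite dimensional morphism spaces, conjugates, direct sums and subobjects. Suppose that the unit has endomorphism algebra $\C$ and that every object has trivial twist. Then there is a faithful symmetric tensor $*$-functor from $\mathcal C$ to finite dimensional Hilbert spaces. It is unique up to unitary monoidal natural isomorphism.
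\end{theorem}

\section{From Positive Definite Functions on $V$ to Reflection Positivity}\label{sec:rp}

Fix a shaded invariant $f$. We pass from $V$ to trees and forests in Section \ref{sec:forests}, and from forests to all tangles in Section \ref{sec:all}.

\subsection{Trees and forests}\label{sec:forests}

\begin{lemma}\label{lem:trees}
The function $\varphi_f$ is positive definite on $V$ if and only if, for every finite set $S$, the form $\langle\cdot,\cdot\rangle$ is positive semidefinite on the span of the tree tangles on $S$.
\end{lemma}

\begin{proof}
Any finite family in $V$ can be written as $v_i=(T_i,T,\sigma_i)$ with a common tree $T$, say with $n$ leaves. Then $v_j^{-1}v_i=(T_i,T_j,\sigma_j^{-1}\sigma_i)$, and \eqref{eq:phi} gives
\[
\varphi_f(v_j^{-1}v_i)=d^{-n}\langle\sigma_ix_{T_i},\sigma_jx_{T_j}\rangle .
\]
Every finite family of tree tangles on $\{1,\dots,n\}$ arises in this way.
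\end{proof}

\begin{lemma}\label{lem:forests}
If $\varphi_f$ is positive definite, then $\langle\cdot,\cdot\rangle$ is positive semidefinite on the span of the forest tangles on $S$ with a given root set $R$.
\end{lemma}

\begin{proof}
Write $R=\{r_1,\dots,r_k\}$. From a forest tangle $P$, build a tree tangle $P^o$ on $S\sqcup\{o\}$ by grafting $r_1,\dots,r_k$ onto $o$ in this order and then performing the graftings of $P$. Let $g_i$ be the edge from $o$ to $r_i$.

Contract the $0$-edges of $[P^o,Q^o]$. The cyclic order at $o$ is $g_1,\dots,g_k,\bar g_k,\dots,\bar g_1$. At $r_i$, the edge $\bar g_i$ immediately precedes $g_i$. So RIIb deletes the pairs $g_i,\bar g_i$ for $i=k,\dots,1$, leaving $[P,Q]$ and the isolated vertex $o$. Thus $\langle P^o,Q^o\rangle=d\langle P,Q\rangle$, and Lemma \ref{lem:trees} applies.
\end{proof}

\subsection{Arbitrary tangles}\label{sec:all}
Write $x'\equiv\lambda x$ if $x'$ reduces to $x$ by the moves of Section \ref{sec:tait} and the RI moves contribute the total factor $\lambda$. Note that $|\lambda|=1$. The next lemma is a realization theorem for tangles.

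\begin{lemma}\label{lem:normal}
Let $x$ be a Tait tangle with leg set $B$. There are finite sets $R\subset U$, a forest tangle $P$ on $B\sqcup U$ with root set $B\sqcup R$, and a forest tangle $Q$ on $U$ with root set $R$, such that joining $P$ to $\bar Q$ along the legs in $U$ gives a tangle $x'\equiv\lambda x$. If $B=\varnothing$, then $|U|\le7|x|$, where $|x|$ is the number of vertices and edges of $x$.
\end{lemma}

\begin{proof}
Using R0, move each leg to a new vertex of its own, and identify $B$ with this set of vertices. Call all vertices now present \emph{old}.

Regard the edge labels as numbers $s\in\{1,0,-1\}$. Replace an edge $pq$ with label $s$ by a path $p,a_0,\dots,a_k,q$, where $k=2-s$. Make its first and last edges positive and the other $k$ edges negative. The three possible sign sequences are
\[
(+,-,+),\qquad(+,-,-,+),\qquad(+,-,-,-,+),
\]
and each reduces to the original edge by RIIa and R0. Using RI, attach a negative pendant edge at $a_0$ and a positive pendant edge at each of $a_1,\dots,a_{k-1}$. This adds at most seven vertices for each original edge.

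Let $U$ be the set of vertices not in $B$. Let $R$ consist of the old vertices in $U$ and the free ends of the pendant edges. The components of the graph of positive edges are stars centered at the old vertices, the positive pendant edges, and the free ends of the negative pendant edges. Each contains exactly one vertex of $B\sqcup R$. Let $P$ be the forest tangle with these edges, where the edges at an old vertex are grafted in their cyclic order in $x$, starting after the leg if there is one.

The components of the graph of negative edges on $U$ are isolated vertices of $R$, and paths that start at a vertex of $R$ and continue through $a_0,\dots,a_k$. Let $Q$ be the forest tangle obtained by grafting along these paths.

Join $P$ to $\bar Q$ and contract the new $0$-edges. The result has the signed graph just constructed, with the cyclic orders of $x$ at the old vertices. After the pendant edges are removed, every other vertex has valence two, so its cyclic order does not matter. Hence $x'\equiv\lambda x$.
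\end{proof}

Pairing the forests $P$ of two tangles does not give the pairing of the tangles, since each $P$ must first be closed off by its own $Q$. We arrange this by placing the forests on disjoint sets of vertices. This works except on the diagonal of the Gram matrix, and averaging makes the diagonal negligible.

\begin{theorem}\label{thm:rp}
The function $\varphi_f$ is positive definite on $V$ if and only if $f$ is reflection positive. In that case $|f(\Gamma)|\le C^{|\Gamma|}$ for all $\Gamma$, where $C=\max(1,d)^7$.
\end{theorem}

\begin{proof}
Reflection positivity is sufficient by Lemma \ref{lem:trees}. Conversely, suppose that $\varphi_f$ is positive definite. Let $\xi=\sum_ic_ix_i$ be a finite combination of tangles with leg set $B$. Choose $U_i,R_i,P_i,Q_i,\lambda_i$ by Lemma \ref{lem:normal}, and put $u_i=|U_i|$.

Fix $m\ge1$ and take disjoint copies $U_i^a$ of $U_i$ for $1\le a\le m$. Let $P_i^a$ and $Q_i^a$ be the corresponding forest tangles on $B\sqcup U_i^a$ and on $U_i^a$. Define
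\[
y_i^a=P_i^a\sqcup\bigsqcup_{(j,b)\ne(i,a)}Q_j^b .
\]
All the $y_i^a$ are forest tangles on $B\sqcup\bigsqcup U_j^b$ with the same root set $B\sqcup\bigsqcup R_j^b$. Put $M=m\sum_ju_j$. By \eqref{eq:norm}, $\langle y_i^a,y_i^a\rangle=d^{M+|B|}$.

Suppose that $(i,a)\ne(j,b)$. In $[y_i^a,y_j^b]$, the tangle $P_i^a$ is joined along $U_i^a$ to $\bar Q_i^a$, which gives $x_i'$. The tangle $\bar P_j^b$ is joined along $U_j^b$ to $Q_j^b$, which gives $\bar x_j'$. These two pieces are joined along $B$. Every other block is a separate copy of some $[Q_l,Q_l]$, and reduces to $u_l$ isolated vertices. Therefore
\[
\langle y_i^a,y_j^b\rangle=d^{M-u_i-u_j}\lambda_i\bar\lambda_j\langle x_i,x_j\rangle .
\]
Let $\xi_m=\frac1m\sum_{i,a}c_i\bar\lambda_id^{u_i}y_i^a$. By Lemma \ref{lem:forests},
\[
0\le d^{-M}\langle\xi_m,\xi_m\rangle=\langle\xi,\xi\rangle+\frac1m\sum_i|c_i|^2\big(d^{|B|+2u_i}-\langle x_i,x_i\rangle\big).
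\]
Letting $m\to\infty$ gives $\langle\xi,\xi\rangle\ge0$.

Finally, apply Lemma \ref{lem:normal} to a Tait graph $\Gamma$. The Cauchy--Schwarz inequality and \eqref{eq:norm} give $|f(\Gamma)|=|\langle P,Q\rangle|\le d^{|U|}\le C^{|\Gamma|}$.
\end{proof}

\section{Classification of Positive Definite Invariants}\label{sec:class}

In Section \ref{sec:decomp} we reduce to multiplicative invariants, and in Section \ref{sec:reconstruct} we reconstruct their spin models. Theorems \ref{thm:main} and \ref{thm:jones} are proved in Section \ref{sec:proofs}.

\subsection{Decomposition into multiplicative invariants}\label{sec:decomp}

\begin{proposition}\label{prop:decomp}
A reflection positive shaded invariant $f$ is uniquely a mixture $\int\chi\,d\nu(\chi)$ of multiplicative, reflection positive shaded invariants with the same loop value. If $f$ is unshaded, then so is every $\chi$ in the support of $\nu$.
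\end{proposition}

\begin{proof}
Isomorphism classes of Tait graphs form a commutative monoid under disjoint union, with reflection as involution. Let $\mathcal R$ be its monoid algebra. The case $B=\varnothing$ of reflection positivity says that $f$ is positive definite on this monoid. By Theorem \ref{thm:rp}, we may apply Theorem \ref{thm:BM} with $\alpha(\Gamma)=C^{|\Gamma|}$. This gives a measure $\nu$ on characters, of total mass $f(\varnothing)=1$.

Suppose that $\Delta\in\mathcal R$ satisfies $f(\Delta\gamma)=0$ for all $\gamma\in\mathcal R$. Taking $\gamma=\Delta^*$ gives $\int|\chi(\Delta)|^2d\nu=0$, so $\chi(\Delta)=0$ on the support of $\nu$. The loop relation, the moves, and the relations expressing that $f$ is unshaded all have this form. Hence they pass to each $\chi$ in the support.

If $\xi$ is a combination of tangles and $\gamma\in\mathcal R$, then
\[
\int|\chi(\gamma)|^2\chi([\xi,\xi])\,d\nu(\chi)=\langle\gamma\xi,\gamma\xi\rangle\ge0 .
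\]
By the Stone--Weierstrass theorem, the functions $\chi\mapsto\chi(\gamma)$ are dense in the continuous functions on the support. So $\chi([\xi,\xi])\ge0$ there.

Every multiplicative, reflection positive invariant with loop value $d$ is a character bounded by $\alpha$, again by Theorem \ref{thm:rp}. Uniqueness therefore follows from Theorem \ref{thm:BM}.
\end{proof}

\subsection{Reconstructing the model}\label{sec:reconstruct}
Let $\chi$ be multiplicative and reflection positive. Define a category $\mathcal C_\chi$ with objects $X^n$, $n\ge0$. The space $\Hom(X^m,X^n)$ is the span of the Tait tangles with $m$ input legs and $n$ output legs, modulo the null vectors of $\langle\cdot,\cdot\rangle$. Composition joins legs by $0$-edges, the tensor product is disjoint union, and the adjoint is reflection. The identity of $X$ is the vertex with two legs.

These operations are well defined. Indeed, a null vector pairs to zero with every tangle, and a pairing with a composite or a tensor product is a pairing with one of its factors. Each move of Section \ref{sec:tait} gives an equality of morphisms, with a scalar in the case of RI. Permutations of legs give a unitary symmetry. Let $\tr(x)$ be the value of $\chi$ on the closure of an endomorphism $x$. Then $\tr(y^*x)=\langle x,y\rangle$, so $\tr$ is faithful and positive.

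\begin{lemma}\label{lem:fiber}
There is a faithful symmetric tensor $*$-functor $E$ from $\mathcal C_\chi$ to finite dimensional Hilbert spaces, unique up to unitary monoidal natural isomorphism.
\end{lemma}

\begin{proof}
By multiplicativity, $\Gamma-\chi(\Gamma)\varnothing$ is null for every Tait graph $\Gamma$. So the unit has endomorphism algebra $\C$.

We show that $\End(Y)$ is finite dimensional for each object $Y$. Put $N=\tr(1_Y)>0$. The antisymmetrizer $\Lambda_k\in\End(Y^{\otimes k})$ is a projection with trace $\binom Nk$. These numbers are nonnegative for all $k$, so $N$ is an integer and $\Lambda_{N+1}=0$. For $x\in\End(Y)$, take the partial trace of $\Lambda_{N+1}(1\otimes x^{\otimes N})$ over the last $N$ factors. The result is a polynomial in $x$ of degree exactly $N$, and it vanishes.

A self-adjoint element therefore generates a commutative $*$-algebra of dimension at most $N$ with a faithful positive trace. So it is a combination of orthogonal projections. It also follows that there are at most $N$ nonzero pairwise orthogonal projections. Write $1_Y=\sum p_i$ with each $p_i$ minimal. Then $p_i\End(Y)p_i=\C p_i$. If $x,y\in p_i\End(Y)p_j$ and $x\ne0$, then $xx^*$ is a nonzero multiple of $p_i$, so $y$ is a multiple of $x(x^*y)\in\C x$. Hence $\End(Y)$ is a finite dimensional $C^*$-algebra.

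The vertex with two legs makes $X$ self-conjugate. Thus every morphism space is isomorphic to one of the form $\Hom(1,Y)$. This embeds in $\End(Y)$ by $x\mapsto xy^*$, for any fixed $y\ne0$, so it is finite dimensional. The left and right closures of an endomorphism are the same abstract graph, so the duality is standard. The associated twist is a band with a virtual kink, which is the identity. Now adjoin direct sums and subobjects and apply Theorem \ref{thm:DR}.
\end{proof}

\begin{proposition}\label{prop:model}
The invariant $\chi$ is the partition function of a unitary spin model of dimension $d^2$. If $\chi$ is unshaded, this is a vertex model.
\end{proposition}

\begin{proof}
Put $A=E(X)$. The vertices with three legs and with one leg give a multiplication, a unit and a linear form $\varepsilon$ on $A$. By R0, the multiplication is associative and unital, and the vertex with $k$ input legs gives the form $\varepsilon(a_1\cdots a_k)$. The case $k=2$ shows that $\varepsilon$ is a trace. The pairing $\varepsilon(ab)$ is nondegenerate, and a $0$-edge gives its inverse $e=\sum_ie_i\otimes e^i$, where $(e_i)$ and $(e^i)$ are dual bases.

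Define $a^*$ by requiring $\varepsilon(a^*b)$ to be the inner product of $b$ with $a$. Since $E$ preserves adjoints, the forms given by a tangle $x$ and its reflection satisfy
\[
E(\bar x)(a_1^*,\dots,a_k^*)=\overline{E(x)(a_1,\dots,a_k)} .
\]
For the vertices with two and three legs, this says that $a^{**}=a$ and $(ab)^*=b^*a^*$. So $A$ is a $*$-algebra with a faithful positive trace, hence a $C^*$-algebra. If $W\in A\otimes A$ is the tensor of a $+$ edge, the same identity shows that a $-$ edge gives $W^*$. Edges are undirected, so $W$ is invariant under the flip.

Consider a $0$-loop whose two ends are consecutive. The inverse of RIIa turns it into a bigon through a new vertex, and RIIb leaves that vertex isolated. Hence $\sum_ie_ie^i=d1$, and
\[
\Tr(L_a)=\sum_i\varepsilon(e^iae_i)=d\,\varepsilon(a).
\]
In particular $\dim A=d\,\varepsilon(1)=d^2$. The moves hold in $\mathcal C_\chi$, so $(A,W)$ is a unitary spin model. Decomposing a Tait graph into its vertices and edges gives $\chi(\Gamma)=E(\Gamma)=Z(\Gamma)$.

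Now suppose that $\chi$ is unshaded, and write $A=\bigoplus_{k=1}^bM_{n_k}(\C)$. On the $k$-th block, $\varepsilon$ is $n_k/d$ times the matrix trace, and $e$ is $d/n_k$ times $\sum E_{pq}\otimes E_{qp}$. Let $\Gamma$ have one vertex and two interlaced $0$-loops. Its surface is a torus with one boundary circle, so
\[
Z(\Gamma)=\sum_{k=1}^b\frac{n_k}d\Big(\frac d{n_k}\Big)^2n_k=bd .
\]
But $\partial\Gamma$ is one circle without classical crossings, so $\chi(\Gamma)=d$. Therefore $b=1$ and $A\cong M_d(\C)$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:jones}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A mixture of partition functions is reflection positive by Lemma \ref{lem:easy}, so it is positive definite on $V$ by Lemma \ref{lem:trees}. Conversely, if $\varphi_f$ is positive definite, then $f$ is reflection positive by Theorem \ref{thm:rp}. Propositions \ref{prop:decomp} and \ref{prop:model} give the measure $\nu$ and its uniqueness. Its support is not empty, so $d^2$ is the dimension of an algebra. If $f$ is unshaded, the support consists of partition functions of vertex models, and $d$ is an integer.
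\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jones}]
The loop value is $d=-a^2-a^{-2}=2\cos(\pi/r)$. If an extension is positive definite on $V$, then $4\cos^2(\pi/r)$ is an integer, so $r\in\{3,4,6\}$. If the extension is also unshaded, then $d$ is an integer by the preceding proof, so $r=3$.

For $r\in\{3,4,6\}$, take the Potts model $A=\C^{d^2}$, $W=ae+a^{-1}(1\otimes1)$; see \cite{Jon89}. Then $W^*=a^{-1}e+a(1\otimes1)$. So $Z$ expands each $\pm$ edge into a $0$-edge and a deleted edge, with the coefficients of the Kauffman bracket. A planar graph with only $0$-edges has value $d^c$, where $c$ is its number of boundary circles. Thus $Z$ is the bracket on planar Tait graphs. The tensor identities of Definition \ref{def:spin} are the usual planar identities for the bracket, with $\theta=-a^{-3}$. Theorem \ref{thm:main} shows that $Z$ is positive definite on $V$.
\end{proof}

\section{The Oriented Subgroup $\vec V$}\label{sec:oriented}

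We determine the structure of $\vec V$ in Section \ref{sec:structure}. Section \ref{sec:numbered} extends reflection positivity to Alexander numbered tangles, and Section \ref{sec:R} proves Theorem \ref{thm:oriented}.

\subsection{The structure of $\vec V$}\label{sec:structure}
An \emph{orientation} of a Tait tangle gives each vertex a sign, so that $\pm$ edges join opposite signs and $0$-edges join equal signs. A leg has the sign of its vertex, and reflection keeps these signs. The boundary of an oriented Tait graph is an oriented AC link. A tree tangle is oriented by making its root positive. The sign of a leaf is then given by the parity of the number of $1$'s in its binary address, as in the description of $\vec F$ by Golan and Sapir \cite{GS17}.

View $V$ as the group of prefix replacements $w_ix\mapsto w_i'x$ of $\{0,1\}^{\mathbb N}$. An element lies in $\vec V_0$ if $w_i$ and $w_i'$ have equal parity for all $i$. It lies in $\vec V\smallsetminus\vec V_0$ if they have opposite parity for all $i$. Let $\rho$ be the involution that changes the first digit. Then $\vec V=\vec V_0\rtimes\langle\rho\rangle$.

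\begin{proof}[Proof of Theorem \ref{thm:groups}]
Define $h$ on finite and infinite words by $h(x)_k=x_1+\dots+x_k\pmod 2$. Let $w,w'$ be nonempty words with parities $p,p'$. Conjugation by $h$ turns the replacement $wx\mapsto w'x$ into
\[
h(w)\,y\longmapsto h(w')\,(y+p+p'),
\]
where $p+p'$ is added to every digit of $y$. Hence $h\vec V_0h^{-1}\subset V$. The last digit of $h(w)$ is $p$. After one subdivision, every element of $V$ is given by replacements whose two prefixes have the same last digit. So $h\vec V_0h^{-1}=V$. Also $h\rho h^{-1}$ changes every digit. This proves the first two isomorphisms.

Since $V$ is infinite and simple, $\vec V_0$ is the smallest subgroup of finite index in $\vec V$. Therefore any $g\in V$ that commensurates $\vec V$ normalizes $\vec V_0$. Suppose that $g\notin\vec V$. Then $g$ changes the parity of some prefix $w_1$ and preserves that of another prefix $w_2$. By lengthening them, we may assume that $w_1$ and $w_2$ have equal parity. The transposition of their cylinders lies in $\vec V_0$, but its conjugate by $g$ does not. This is a contradiction.

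The commutator subgroup of $V_3$ is simple of index two and is not isomorphic to $V$ \cite{Hig74}. So $\vec V$ and $V_3$ have no isomorphic subgroups of finite index.

Finally, $\mathit{VF}$ is torsion-free, and it is the free product of a free group of rank three with a group containing $F$ \cite[Section 2]{KT22}. It therefore does not contain $V$, and it does contain $\mathbb Z^2*\mathbb Z$. The latter group does not embed in $V$ \cite{BSD13}.
\end{proof}

\subsection{Numbered tangles}\label{sec:numbered}
Let $f$ be an invariant of oriented AC links with loop value $d$, regarded as a function on oriented Tait graphs.

\begin{lemma}\label{lem:orp}
The function $\varphi_f$ is positive definite on $\vec V_0$ if and only if $f$ is reflection positive on oriented Tait tangles. In that case $f$ is uniquely a mixture of multiplicative invariants of oriented AC links with the same property.
\end{lemma}

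\begin{proof}
We check that the arguments of Section \ref{sec:rp} respect orientations. In Lemma \ref{lem:trees}, fix the signs on $S$ and use tree tangles with a positive root. Given a family of these, take $T$ to be the tree of its first member. Then all the elements $v_i$ lie in $\vec V_0$.

In Lemma \ref{lem:forests}, start with a positive vertex $o_+$ and graft a vertex $o_-$ onto it. Then graft the negative roots onto $o_+$ and the positive roots onto $o_-$. The added edges cancel in reverse order, and the factor $d$ becomes $d^2$.

In Lemma \ref{lem:normal}, a $\pm$ edge is replaced by a path of odd length and a $0$-edge by a path of even length. So the orientation extends. The proof of Theorem \ref{thm:rp} is now unchanged.

The proof of Proposition \ref{prop:decomp} applies to the monoid of oriented Tait graphs. We include the relations $\Gamma-\Gamma'$ for all pairs with equivalent oriented boundaries. Every oriented AC link type is such a boundary \cite[Theorem 2]{CLM26}, so the characters obtained are invariants of oriented AC links.
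\end{proof}

The move RIII does not preserve orientability of a Tait graph. To obtain the Yang--Baxter equation we need a larger class of diagrams. A \emph{numbered tangle} is an oriented virtual tangle diagram with an integer on each arc between classical crossings. At a crossing with both strands pointing up, the two right arcs must have a common number $k$ and the two left arcs the number $k+1$. The closed diagrams that admit such an Alexander numbering represent exactly the AC links \cite{BGH17}. The number is constant along each Seifert circle and each Seifert arc. We reflect a numbered tangle in its boundary line and reverse its orientation; this preserves the numbering.

Suppose that only the numbers $0$ and $1$ occur. Then each Seifert circle or arc has all its crossings on one side. Pair each incoming endpoint with an outgoing endpoint of the same number, and regard the pairs as legs. The Seifert arcs and the legs close up into circles. Attaching discs on the free sides of all the circles exhibits the tangle as the boundary of an oriented Tait tangle.

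\begin{lemma}\label{lem:numbered}
If $f$ is reflection positive on oriented Tait tangles, then it is reflection positive on numbered tangles.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_r$ be numbered tangles with the same boundary. We reduce to the case where only $0$ and $1$ occur.

The Seifert arcs show that equally many incoming and outgoing endpoints have a given number $k$. Pair them in the same way for all $x_i$. Attach such a pair to the left side of a new crossing, again in all $x_i$. Its right side is a new pair of endpoints with number $k-1$. In $[x_i,x_j]$, the new crossing cancels its reflection by a second Reidemeister move. Attaching the pair to the right side raises the number instead. So we may assume that all boundary numbers are $0$ or $1$.

Suppose that the largest number in $x_i$ is $k\ge2$. It occurs only on closed Seifert circles, and each of them has all its crossings on its right. A circle without crossings can simply be renumbered. Otherwise, use detour moves to draw the circle counterclockwise, with its crossings, in a disc that contains no other part of the diagram. The boundary of the disc meets only arcs numbered $k-1$.

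Add a clockwise circle along this boundary, passing over everything. It is a split unknot, so it only multiplies $x_i$ by $d$ in all pairings. The numbers inside the disc drop by one, and the arcs of the new circle are numbered $k-1$ or $k-2$. All the changed numbers lie between $0$ and $k-1$. Repeating this removes all numbers greater than $1$. The symmetric procedure removes all negative numbers.
\end{proof}

\subsection{Unitary $R$-matrices}\label{sec:R}
Let $H=\C^d$ and let $R$ be a unitary operator on $H\otimes H$. Assign $R$ and $R^*$ to the positive and negative crossings of an oriented virtual tangle, and contract indices along the arcs. We call $R$ a \emph{unitary $R$-matrix} if the resulting tensors $Z_R$ are invariant under the oriented Reidemeister moves. In particular, $R$ satisfies the Yang--Baxter equation and has both partial traces equal to the identity. On closed diagrams, $Z_R$ is an invariant with loop value $d$. Reflection corresponds to taking adjoints, so $Z_R$ is reflection positive.

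\begin{proof}[Proof of Theorem \ref{thm:oriented}]
(1) By Lemma \ref{lem:orp}, mixtures of the $Z_R$ are positive definite on $\vec V_0$. By Lemmas \ref{lem:orp} and \ref{lem:numbered}, it remains to show that a multiplicative invariant $\chi$ that is reflection positive on numbered tangles has the form $Z_R$.

Form a category as in Section \ref{sec:reconstruct}, using numbered tangles. Its objects are words in symbols $X_k$ and $\bar X_k$, $k\in\mathbb Z$, which stand for upward and downward strands numbered $k$. The proof of Lemma \ref{lem:fiber} applies, with $\bar X_k$ as the conjugate of $X_k$. Let $E$ be the resulting functor. The spaces $H_k=E(X_k)$ have dimension $d$, and the positive crossings give unitaries $R_k$ on $H_{k+1}\otimes H_k$.

Since $\chi$ does not depend on the numbering, adding $1$ to every number is an automorphism of the category. Composing it with $E$ gives a second functor of the same kind. By uniqueness, there are unitaries $u_k\colon H_k\to H_{k+1}$ with
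\[
(u_{k+1}\otimes u_k)R_k=R_{k+1}(u_{k+1}\otimes u_k).
\]
Use the $u_k$ to identify all the $H_k$ with $H_0$. Then all the $R_k$ become one operator $R$, and $E$ sends a numbered tangle to its tensor $Z_R$. Both sides of each oriented Reidemeister move can be numbered with the same boundary numbers, and they define the same morphism. So $R$ is a unitary $R$-matrix, and $\chi=Z_R$ on AC links.

(2) Let $T$ have at least one caret. The first grafted edge of $x_T$ comes first after the leg at both of its endpoints. Exchanging the two main subtrees of $T$ therefore gives the same tangle, with the root moved across this edge. This reverses all vertex signs. The orientation of $\mathscr L_V(v)$ is determined by the tree $T_+$. Hence, using triples with at least two leaves, $\rho v$ has the same oriented link as $v$, and $v\rho$ has the reversed link. In particular $\varphi_f(\rho)=1$.

If $\varphi_f$ is positive definite on $\vec V$, then $\rho$ fixes the cyclic vector of its representation. So $\varphi_f(v\rho)=\varphi_f(v)$ for all $v$. By \cite[Theorem 2]{CLM26}, $f$ is unchanged by reversal.

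Conversely, suppose that $f$ is unchanged by reversal and positive definite on $\vec V_0$. Write $v_i=w_i\rho^{\epsilon_i}$ with $w_i\in\vec V_0$. Then $\varphi_f(v_j^{-1}v_i)=\varphi_f(w_j^{-1}w_i)$, and this matrix is positive semidefinite.
\end{proof}

\begin{remark}
Quandle coloring numbers agree on a knot and its reversed mirror image, but they can distinguish a knot from its mirror image \cite{CESY14}. So they can change under reversal. For such quandles, part (2) shows that \cite[Theorem 3(2)]{CLM26} should be read as a statement about $\vec V_0$.
\end{remark}

\section{Future Directions and Open Questions}\label{sec:questions}

Our results concern the representations obtained from $\mathscr L_V$. They do not describe its fibers, and we have not proved the Markov theorem asked for in \cite[Question 6.4]{CLM26}. We close with two further problems.

Theorem \ref{thm:jones} assumes that the extension to $V$ is again given by a link invariant.

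\begin{question}
For $r\notin\{3,4,6\}$, can Jones' Kauffman bracket representation of $T$ be extended to a unitary representation of $V$ on the same Hilbert space?
\end{question}

Theorem \ref{thm:oriented} reduces the search for new representations to the study of unitary solutions of the Yang--Baxter equation. Those that come from quandles are permutation matrices. In general, the associated braid group images are conjectured to be virtually abelian \cite{RW12}.

\begin{question}
Is every multiplicative link invariant that is positive definite on $\vec V_0$ given, on classical links, by Gauss sums and weighted counts of homomorphisms to finite groups?
\end{question}

\begin{thebibliography}{CESY14}
\bibitem[AC19a]{AC19a} V. Aiello and R. Conti, \emph{Graph polynomials and link invariants as positive type functions on Thompson's group $F$}, J. Knot Theory Ramifications 28 (2019).
\bibitem[AC19b]{AC19b} V. Aiello and R. Conti, \emph{The Jones polynomial and functions of positive type on the oriented Jones--Thompson groups $\vec F$ and $\vec T$}, Complex Anal. Oper. Theory 13 (2019).
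\bibitem[ACJ18]{ACJ18} V. Aiello, R. Conti and V. F. R. Jones, \emph{The Homflypt polynomial and the oriented Thompson group}, Quantum Topol. 9 (2018).
\bibitem[BM84]{BM84} C. Berg and P. H. Maserick, \emph{Exponentially bounded positive definite functions}, Illinois J. Math. 28 (1984).
\bibitem[BSD13]{BSD13} C. Bleak and O. Salazar-D\'iaz, \emph{Free products in R. Thompson's group $V$}, Trans. Amer. Math. Soc. 365 (2013).
\bibitem[BGH$^+$17]{BGH17} H. U. Boden, R. Gaudreau, E. Harper, A. J. Nicas and L. White, \emph{Virtual knot groups and almost classical knots}, Fund. Math. 238 (2017).
\bibitem[CLM26]{CLM26} M. Chrisman, L. Liles and M. Molander, \emph{Thompson's group $V$ and virtual link theory}, arXiv:2607.28406.
\bibitem[CESY14]{CESY14} W. E. Clark, M. Elhamdadi, M. Saito and T. Yeatman, \emph{Quandle colorings of knots and applications}, J. Knot Theory Ramifications 23 (2014).
\bibitem[DR89]{DR89} S. Doplicher and J. E. Roberts, \emph{A new duality theory for compact groups}, Invent. Math. 98 (1989).
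\bibitem[FLS07]{FLS07} M. Freedman, L. Lov\'asz and A. Schrijver, \emph{Reflection positivity, rank connectivity, and homomorphism of graphs}, J. Amer. Math. Soc. 20 (2007).
\bibitem[GS17]{GS17} G. Golan and M. Sapir, \emph{On Jones' subgroup of R. Thompson group $F$}, J. Algebra 470 (2017).
\bibitem[Gro24]{Gro24} D. Gromada, \emph{Quantum symmetries of Hadamard matrices}, Trans. Amer. Math. Soc. 377 (2024).
\bibitem[Hig74]{Hig74} G. Higman, \emph{Finitely presented infinite simple groups}, Notes on Pure Mathematics 8, Australian National University, 1974.
\bibitem[Jon89]{Jon89} V. F. R. Jones, \emph{On knot invariants related to some statistical mechanical models}, Pacific J. Math. 137 (1989).
\bibitem[Jon17]{Jon17} V. F. R. Jones, \emph{Some unitary representations of Thompson's groups $F$ and $T$}, J. Comb. Algebra 1 (2017).
\bibitem[Jon19]{Jon19} V. F. R. Jones, \emph{On the construction of knots and links from Thompson's groups}, arXiv:1810.06034.
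\bibitem[KT22]{KT22} Y. Kodama and A. Takano, \emph{Virtual Thompson's group}, arXiv:2210.15990.
\bibitem[MW26]{MW26} J. McNamara and Z. Wang, \emph{Wormholes as red herrings: reflection positivity and the reconstruction of unitary quantum field theories}, arXiv:2607.01322.
\bibitem[M\"ug07]{Mug07} M. M\"uger, \emph{Abstract duality theory for symmetric tensor $*$-categories}, appendix to H. Halvorson, \emph{Algebraic quantum field theory}, in Philosophy of Physics, Elsevier, 2007.
\bibitem[RSS15]{RSS15} G. Regts, A. Schrijver and B. Sevenster, \emph{On the existence of real $R$-matrices for virtual link invariants}, arXiv:1503.01882.
\bibitem[RW12]{RW12} E. C. Rowell and Z. Wang, \emph{Localization of unitary braid group representations}, Comm. Math. Phys. 311 (2012).
\bibitem[Sch12]{Sch12} A. Schrijver, \emph{On virtual link invariants}, arXiv:1211.3572.
\bibitem[Sze07]{Sze07} B. Szegedy, \emph{Edge coloring models and reflection positivity}, J. Amer. Math. Soc. 20 (2007).
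\end{thebibliography}

\end{document}
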